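\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,enumitem}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Entropies via mass and momentum balance]{Entropies for two-species
cross-diffusion systems via mass and momentum balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, J\"ungel, and Zhang proved that the convex symmetrizers of a two-species
cross-diffusion system correspond to the positive solutions of a linear
transport system along the eigendirections of the diffusion matrix. We give a
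short proof of this theorem. The symmetry condition says that the entries of the
Hessian are the first three moments of two point masses. The transport system
then expresses the conservation of total mass and momentum. The argument
consists of equivalences between scalar equations, and it applies directly to
$C^1$ diffusion coefficients and $C^2$ entropy densities.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In many models for interacting populations and for mixtures, the density
gradient of one species drives a flux of the others. The resulting diffusion
matrix need not be symmetric or positive definite, and the usual energy
estimates are not available. An entropy can replace them \cite{Jue15}, which
raises the question of how to find one for a given model.

For two species, the equations read as
\begin{align}\label{1.eq}
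  \pa_t u_i = \diver\big(A_{i1}(u)\na u_1 + A_{i2}(u)\na u_2\big)
  \quad\mbox{in }\Omega,\ t>0,\ i=1,2,
\end{align}
where $\Omega\subset\R^d$ is bounded, no-flux boundary conditions are imposed,
and $u=(u_1,u_2)$ takes its values in a set $\dom\subset\R^2$. Testing
\eqref{1.eq} with $\pa_ih(u)$, where $h:\dom\to\R$ and $\pa_i=\pa/\pa u_i$,
gives formally
\begin{align*}
  \frac{\dd}{\dd t}\int_\Omega h(u)\dd x
  = -\sum_{i,j=1}^2\int_\Omega(\na^2hA)_{ij}(u)\na u_i\cdot\na u_j\dd x.
\end{align*}
Following \cite{CJZ26}, a convex function $h\in C^2(\dom)$ is called a
{\em convex symmetrizer} if $\na^2hA$ is symmetric and positive definite in
$\dom$. For such a function, the right-hand side controls $\na u$. The symmetry
amounts to
\begin{align}\label{1.hyper}
  A_{12}\pa_{11}^2h + (A_{22}-A_{11})\pa_{12}^2h - A_{21}\pa_{22}^2h = 0
  \quad\mbox{in }\dom.
\end{align}
Let $r_\pm=(1,m_\pm)^T$ be the eigenvectors of $A$. The main theorem of Chen,
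J\"ungel, and Zhang \cite[Theorem 3.5]{CJZ26} identifies the solutions to
\eqref{1.hyper}, modulo affine functions, with the solutions
$p_\pm=r_\pm^T(\na^2h)r_\pm$ to a first-order transport system. The convex
symmetrizers are those with $p_\pm>0$.

The idea of our proof is to read \eqref{1.hyper} as a linear recurrence for the
triple
\begin{align*}
  (M_0,M_1,M_2) = (\pa_{22}^2h,\,-\pa_{12}^2h,\,\pa_{11}^2h).
\end{align*}
Its characteristic roots are $m_\pm$, so that $M_k=q_+m_-^k+q_-m_+^k$ with
suitable weights $q_\pm$. The condition for a triple to come from a Hessian is
$\pa_1M_k+\pa_2M_{k+1}=0$ for $k=0,1$. One application of the product rule turns
this condition into a $2\times2$ linear system for the two quantities
$\diver(q_\pm r_\mp)$. Solving it gives the transport system. We obtain the
following:
\begin{itemize}
\item The theorem of \cite{CJZ26} is proved under its original hypotheses, with
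both directions of the correspondence coming from the same computation; see
Theorem \ref{thm.first}.
\item The transport system is put into a divergence form whose source term
involves only the curvatures of the characteristics and the gap $m_+-m_-$; see
\eqref{balance}.
\item The equations hold pointwise along every characteristic for $A\in C^1$ and
$h\in C^2$. This case is only outlined in \cite{CJZ26}.
\end{itemize}
We do not revisit the sufficient conditions for positivity or the results for
more than two species in \cite{CJZ26}.

The transport system first appeared in the theory of hyperbolic conservation
laws. It is the two-dimensional case of the $\beta$-system of Jenssen and Kogan
\cite{JeKo12}, who attribute its first derivation to Conlon and Liu
\cite{CoLi81}. In \cite[Sec.~2.2]{JeKo12}, it is obtained locally, for smooth
frames in any dimension, from an identity between differential forms, which is
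expanded in the connection coefficients of the frame. The proof in \cite{CJZ26}
uses the symmetry of the third derivatives of $h$ for one direction, two frame
identities for general symmetric matrix fields for the other, and a
mollification to lower the regularity. Its positivity statement rests on a
matrix square root and an integral formula for the Lyapunov equation. We use
none of these computations, and we never differentiate a frame or its dual.

We share with both works the unknowns $p_\pm$, the use of the Poincar\'e lemma,
and the positivity test in the eigenbasis. Our formula for $M_k$ is, up to
scaling, the reconstruction formula of \cite[Lemma 3.3]{CJZ26}, and weak
derivatives already enter the outline given there. The relation between planar
Hessians and divergence-free symmetric tensors is that of the Airy stress
function; see Serre \cite{Ser18} for cofactors of Hessians and for the
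mass--momentum interpretation of such tensors. Moments of two point masses are
familiar from quadrature closures of kinetic equations \cite{CKM12}. The
equivalence of weak and characteristic solutions in Lemma \ref{lem.char} is also
classical; see \cite{ABC16} for the harder nonlinear case. What we add is the
combination of these ideas into a direct proof.

Section \ref{sec.prep} fixes the notation and recalls two facts from calculus.
The theorem is proved and illustrated by an example in Section \ref{sec.main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{sec.prep}

Our hypotheses are those of \cite{CJZ26}. The set $\dom\subset\R^2$ is open and
simply connected. The matrix $A\in C^1(\dom;\R^{2\times2})$ is positively
stable, i.e., its eigenvalues have positive real parts, and
\begin{align}\label{maincond}
  \Delta := (A_{11}-A_{22})^2+4A_{12}A_{21}>0, \quad A_{12}>0
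  \quad\mbox{in }\dom.
\end{align}
As $\dom$ may be nonconvex, convexity of $h\in C^2(\dom)$ means that $\na^2h$ is
positive semidefinite. The eigenvalues
$\lambda_\pm=\frac12(\operatorname{tr}A\pm\sqrt\Delta)$ are real and hence
positive, with eigenvectors
\begin{align*}
  r_\pm = \begin{pmatrix} 1 \\ m_\pm \end{pmatrix}, \quad
  m_\pm = \frac{A_{22}-A_{11}\pm\sqrt\Delta}{2A_{12}}\in C^1(\dom).
\end{align*}
We write
\begin{align*}
  \delta = m_+-m_->0, \quad \D_\pm = \pa_1+m_\pm\pa_2, \quad
  \kappa_\pm = \D_\pm m_\pm.
\end{align*}
If $p$ is only continuous, $\D_\pm p$ denotes the derivative along the
characteristics, that is, the derivative of $t\mapsto p(t,y(t))$ for solutions to
$y'=m_\pm(t,y)$, provided that it exists.

From now on, $\diver$ and $\na$ act on the variable $u$. The divergence of a
continuous vector field $v$ is the linear functional
$\varphi\mapsto-\int_\dom v\cdot\na\varphi\,\dd u$ on $C_c^1(\dom)$, and a
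continuous function $f$ is identified with
$\varphi\mapsto\int_\dom f\varphi\,\dd u$. A functional $F$ is multiplied by
$a\in C^1(\dom)$ according to $(aF)(\varphi)=F(a\varphi)$. Expanding
$\na(a\varphi)$ shows that
\begin{align}\label{prod}
  \diver(av) = a\diver v + v\cdot\na a.
\end{align}

We need the Poincar\'e lemma for continuous fields: {\em $v\in C^0(\dom)^2$ is
the gradient of a $C^1$ function if and only if $\pa_1v_2-\pa_2v_1=0$ in the weak
sense.} (Mollification gives potentials on small discs, and these patch together
since $\dom$ is simply connected.) It yields the usual test for Hessians.

\begin{lemma}[Hessian test]\label{lem.hess}
Let $M_0,M_1,M_2\in C^0(\dom)$. The matrix field
\begin{align}\label{H}
  H = \begin{pmatrix} M_2 & -M_1 \\ -M_1 & M_0 \end{pmatrix}
\end{align}
is the Hessian of some $h\in C^2(\dom)$ if and only if
\begin{align}\label{cons}
  \diver\begin{pmatrix} M_k \\ M_{k+1} \end{pmatrix} = 0
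  \quad\mbox{for }k=0,1.
\end{align}
In this case, $h$ is unique up to an affine function.
\end{lemma}

\begin{proof}
Condition \eqref{cons} says that both rows of $H$ are curl-free, that is,
$H_{ij}=\pa_jg_i$ for some $g_1,g_2\in C^1(\dom)$. By the symmetry of $H$, the
field $(g_1,g_2)$ is then curl-free too, so it equals $\na h$. The converse
follows by taking $g_i=\pa_ih$, and the uniqueness holds since $\dom$ is
connected.
\end{proof}

The second lemma serves only to cover functions that are not $C^1$. For
$q\in C^1(\dom)$, it is the product rule.

\begin{lemma}[Weak and characteristic derivatives]\label{lem.char}
Let $m\in C^1(\dom)$, $r=(1,m)^T$, and $q,f\in C^0(\dom)$. Then $\diver(qr)=f$ if
and only if the derivative $\D q$ along the integral curves of $r$ exists
everywhere and satisfies $\D q+q\,\pa_2m=f$.
\end{lemma}

\begin{proof}
Both properties are local. Fix $(t_0,y_0)\in\dom$ and solve $\pa_tY=m(t,Y)$,
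$Y(t_0,y)=y$ for $(t,y)$ in a small open rectangle $I\times J$ around this point.
By the differentiable dependence on initial data \cite[Chap.~V]{Har64}, $Y$ is
$C^1$, and $j=\pa_yY$ is positive and solves $\pa_tj=\pa_2m(t,Y)j$. Thus,
$\Phi(t,y)=(t,Y(t,y))$ is a $C^1$ diffeomorphism onto its image with Jacobian
$j$. Denoting composition with $\Phi$ by a tilde, we have for
$\varphi\in C_c^1(\Phi(I\times J))$,
\begin{align*}
  \int_\dom(qr\cdot\na\varphi+f\varphi)\dd u
  = \int_J\int_I\big(j\tilde q\,\pa_t\tilde\varphi
  + j\tilde f\tilde\varphi\big)\dd t\,\dd y.
\end{align*}
If $\pa_t(j\tilde q)=j\tilde f$ pointwise, this vanishes by integration by parts.
Conversely, suppose that it vanishes for all $\varphi$, and choose
$\tilde\varphi=a(t)b(y)$. The integral $\int_I(j\tilde qa'+j\tilde fa)\dd t$ is
continuous in $y$, so it vanishes for every $y\in J$ and $a\in C_c^1(I)$. The du
Bois-Reymond lemma gives $\pa_t(j\tilde q)=j\tilde f$ pointwise. By the equation
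for $j$, this identity is equivalent to $\D q+q\,\pa_2m=f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Characterization of convex symmetrizers}\label{sec.main}

We first solve \eqref{1.hyper} as an algebraic equation for a symmetric matrix
$H$, and then determine which solutions are Hessians.

\subsection{Formulating the Hessian in terms of moments}

Every symmetric matrix can be written in the form \eqref{H}. The following lemma
is a statement at a fixed point $u\in\dom$.

\begin{lemma}[Moment representation]\label{lem.mom}
Let $H$ be given by \eqref{H} and set $p_\pm=r_\pm^THr_\pm$. Then $HA$ is
symmetric if and only if there exist $q_\pm\in\R$ such that
\begin{align}\label{mom}
  M_k = q_+m_-^k + q_-m_+^k \quad\mbox{for }k=0,1,2.
\end{align}
In this case:
\begin{enumerate}[label=\rm(\roman*)]
\item $p_\pm=\delta^2q_\pm$;
\item each of the matrices $H$ and $HA$ is positive definite if and only if
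$p_+>0$ and $p_->0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m_++m_-=(A_{22}-A_{11})/A_{12}$ and $m_+m_-=-A_{21}/A_{12}$, we have
\begin{align*}
  \frac{(HA)_{12}-(HA)_{21}}{A_{12}} = M_2-(m_++m_-)M_1+m_+m_-M_0 = r_+^THr_-.
\end{align*}
The vanishing of the middle expression is a linear recurrence with the distinct
roots $m_\pm$, whose general solution is \eqref{mom}. For (i), we take $x=m_\pm$
in
\begin{align*}
  (1,x)H(1,x)^T = M_2-2xM_1+x^2M_0 = q_+(x-m_-)^2+q_-(x-m_+)^2.
\end{align*}
For (ii), the invertible matrix $R=(r_+,r_-)$ satisfies
$R^THR=\diag(p_+,p_-)$ and $R^THAR=\diag(\lambda_+p_+,\lambda_-p_-)$, and
$\lambda_\pm>0$.
\end{proof}

\subsection{First-order system}

We can now prove the theorem of Chen, J\"ungel, and Zhang. The divergence form
\eqref{balance} is an addition to their statement.

\begin{theorem}[Transport characterization {\cite[Theorem 3.5]{CJZ26}}]
\label{thm.first}
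Let the hypotheses of Section \ref{sec.prep} hold. The assignment
$p_\pm=r_\pm^T(\na^2h)r_\pm$ maps the solutions $h\in C^2(\dom)$ to
\eqref{1.hyper}, taken modulo affine functions, bijectively onto the pairs
$(p_+,p_-)\in C^0(\dom)^2$ that satisfy $\D_\pm p_\mp\in C^0(\dom)$ and
\begin{equation}\label{star}
\begin{aligned}
  \D_-p_+ &= \frac{2\D_-m_+-\D_+m_-}{\delta}p_+ + \frac{\kappa_+}{\delta}p_-, \\
  \D_+p_- &= -\frac{2\D_+m_--\D_-m_+}{\delta}p_- - \frac{\kappa_-}{\delta}p_+.
\end{aligned}
\end{equation}
A solution $h$ is a convex symmetrizer exactly when $p_+>0$ and $p_->0$ in
$\dom$. In terms of $q_\pm=p_\pm/\delta^2$, system \eqref{star} is equivalent to
\begin{align}\label{balance}
  \diver(q_+r_-) = \frac{\kappa_-q_++\kappa_+q_-}{\delta} = -\diver(q_-r_+).
\end{align}
\end{theorem}

\begin{proof}
By Lemma \ref{lem.mom}, the map $H\mapsto(p_+,p_-)$ is a bijection from the
continuous symmetric fields $H$ with symmetric $HA$ onto $C^0(\dom)^2$. Its
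inverse is given by \eqref{H} and \eqref{mom} with $q_\pm=p_\pm/\delta^2$. By
Lemma \ref{lem.hess}, such a field is a Hessian if and only if \eqref{cons}
holds, and it then determines $h$ up to an affine function. The statement on
convex symmetrizers is Lemma \ref{lem.mom}(ii). It remains to show that
\eqref{cons}, \eqref{balance}, and \eqref{star} are equivalent.

{\em Step 1: Equivalence of \eqref{cons} and \eqref{balance}.}
Set $F_\pm=\diver(q_\pm r_\mp)$ and $S=\kappa_-q_++\kappa_+q_-$. By \eqref{mom},
\begin{align*}
  \begin{pmatrix} M_k \\ M_{k+1} \end{pmatrix}
  = m_-^k\,q_+r_- + m_+^k\,q_-r_+ \quad\mbox{for }k=0,1.
\end{align*}
In view of \eqref{prod} and $r_\pm\cdot\na m_\pm=\kappa_\pm$, the two equations
\eqref{cons} are therefore
\begin{align*}
  F_++F_- = 0, \quad m_-F_++m_+F_-+S = 0.
\end{align*}
Since $1/\delta\in C^1(\dom)$, they hold if and only if $F_\pm=\pm S/\delta$,
which is \eqref{balance}.

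{\em Step 2: Equivalence of \eqref{balance} and \eqref{star}.}
By Lemma \ref{lem.char}, $F_+=S/\delta$ holds if and only if $\D_-q_+$ exists and
$\D_-q_++q_+\pa_2m_-=S/\delta$. Inserting $q_\pm=p_\pm/\delta^2$ and multiplying
by $\delta^3$, this means that $\D_-p_+$ exists and
\begin{align*}
  \delta\D_-p_+ = (2\D_-\delta-\delta\pa_2m_-+\kappa_-)p_+ + \kappa_+p_-.
\end{align*}
In particular, $\D_-p_+$ is continuous. Because of
$\D_-\delta=\D_-m_+-\kappa_-$ and $\delta\pa_2m_-=\D_+m_--\kappa_-$, the bracket
equals $2\D_-m_+-\D_+m_-$, and we arrive at the first line of \eqref{star}.
Interchanging the labels $+$ and $-$ leaves $S$ unchanged and reverses the sign
of $\delta$. Hence, $F_-=-S/\delta$ is equivalent to the second line.
\end{proof}

The proof has a mechanical meaning. Regard $u_1$ as time and $u_2$ as position,
and consider two streams with densities $q_\pm$ and prescribed velocities
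$m_\mp$. Then $M_0$ is the total density, $M_1$ is the total momentum, and
\eqref{cons} says that both are conserved. The accelerations $\kappa_\mp$ of the
streams produce momentum at the rate $S$. To compensate for this, mass has to
pass from the faster to the slower stream at the rate $S/\delta$.

\begin{remark}[Weak solutions]
The derivatives in \eqref{star} may equally be understood in the weak sense,
$\D_\mp p_\pm=\diver(p_\pm r_\mp)-p_\pm\pa_2m_\mp$. By Lemma \ref{lem.char}, this
gives the same set of continuous solutions.
\end{remark}

\subsection{Example}

The regularity class in Theorem \ref{thm.first} contains symmetrizers that are
not $C^3$. To see this, we take the matrix of \cite[Sec.~3.4]{CJZ26},
\begin{align*}
  A(u) = \begin{pmatrix} 1+u_1 & 1 \\ u_1 & 2 \end{pmatrix}
  \quad\mbox{for }u\in\dom=(0,\infty)^2.
\end{align*}
Here, $m_+=1$, $m_-=-u_1$, $\kappa_+=0$, and $\kappa_-=-1$. Both fields $r_\pm$
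are divergence-free, so \eqref{balance} reduces to
$\D_+q_-=q_+/(1+u_1)=-\D_-q_+$. For every continuous function $G\ge0$ on $\R$, a
positive solution is
\begin{align*}
  q_+ = \frac{1}{1+u_1}, \quad q_- = \frac{u_1}{1+u_1}+G(u_1-u_2).
\end{align*}
Its moments are $(M_0,M_1,M_2)=(1+G,\,G,\,u_1+G)$, which gives the convex
symmetrizer
\begin{align*}
  h(u) = \frac{u_1^3}{6}+\frac{u_2^2}{2}+g(u_1-u_2), \quad\mbox{where }g''=G.
\end{align*}
Constant functions $G$ lead to the explicit family in \cite[Sec.~3.4]{CJZ26}. If
$G$ is nowhere differentiable, $h$ is nowhere three times differentiable, and
\eqref{star} still holds along every characteristic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
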